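\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{main}{Main Theorem}

\title{A short proof of the dichotomy for groups\\ with finitely many Conradian orderings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rivas proved that a Conrad-orderable group with finitely many Conradian orderings has either finitely many left-orderings or no isolated one. We give a short, elementary proof, which uses no dynamical realization, no invariant measure and no classification of left-orderings.
\end{abstract}

\section*{Introduction}

A left-ordering $\preceq$ on a group $G$ gives each $g\neq id$ a \emph{sign}: positive if $g\succ id$, negative otherwise. The ordering is \emph{isolated} if the signs of finitely many elements distinguish it from all other left-orderings. These are the isolated points of Sikora's space of left-orderings \cite{sikora}. If $G$ has finitely many left-orderings, then all of them are isolated; such groups were classified by Tararin \cite[\S 5.2]{kopytov}. Braid groups show that isolated orderings also occur in groups with infinitely many left-orderings \cite{dd}.

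A left-ordering is \emph{Conradian}, or a \emph{$C$-ordering}, if $fg^2\succ g$ for all positive $f,g$; see \cite{conrad,navas}. The subject of this note is the following result of Rivas \cite{rivas-main}.\footnote{The existence of a $C$-ordering is tacitly assumed in the statement in \cite{rivas-main}, and explicitly in \cite[Theorem D]{thesis}. It is necessary, since the braid groups on five or more strands have no $C$-ordering.}

\begin{main}
Let $G$ be a $C$-orderable group with finitely many $C$-orderings. Then either $G$ has finitely many left-orderings, or none of its left-orderings is isolated.
\end{main}

Most of the original proof concerns certain groups of affine maps. It lists all their left-orderings by means of dynamical realizations, H\"older's theorem and invariant Radon measures, and then approximates each ordering on the list. The general case is reduced to these groups and to rank-two Abelian groups with the help of Tararin's classification. Later, Rivas and Tessera \cite{rt} extended the dichotomy to all countable virtually solvable groups; see also \cite[\S 3.3]{god}. Their proof is dynamical too, and relies on Navas's theorem for Conradian orderings \cite[Proposition 4.1]{navas}. Bodart, Ciobanu and Metcalfe \cite{bcm} have given another proof of the classification of left-orderings for the groups generated by $z\mapsto z+1$ and a rational homothety.

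The proof given here never describes the ordering to be approximated. In an extension of a subgroup $A$ of $\Q$ by an infinite cyclic group $\langle t\rangle$, any finitely many elements outside $A$ have powers in a single coset $At^N$. Their signs therefore only record the position of $t^N$ among finitely many rational numbers, and infinitely many explicit orderings reproduce that position. This treats affine and Abelian groups, and Conradian and non-Conradian orderings, all at once (\S\ref{two}).

The reduction to this case (\S\ref{general}) keeps two ideas of \cite{rivas-main}: the penultimate term of the rational series has only lexicographic orderings, and one should look at the convex closure of a term of the series. We describe this closure as the union of the cosets that contain elements of both signs. A single lemma about it then replaces Tararin's classification and the subcases of the original argument. The only result used without proof is Theorem \ref{series}, which is also the starting point of \cite{rivas-main}.

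\section{Preliminaries}

A group has \emph{rank one} if it is isomorphic to a non-trivial subgroup of $\Q$. Such a group is locally cyclic and has exactly two orderings. Its automorphisms are multiplications by non-zero rationals, and a homomorphism from it to a torsion-free group is either trivial or injective.

We need one direction of \cite[Theorem B]{rivas-spaces}. It comes from the chain of convex subgroups of a $C$-ordering, and involves no non-Conradian orderings.

\begin{thm}[Rivas]\label{series}
A $C$-orderable group $G$ with finitely many $C$-orderings has a series of normal subgroups
$$\{id\}=G_0\subset G_1\subset\dots\subset G_n=G,$$
called its rational series, in which every $G_i/G_{i-1}$ has rank one and no $G_{i+1}/G_{i-1}$ is Abelian.
\end{thm}

\subsection{Changing an ordering between two convex subgroups}

A left-ordering is determined by its set $P$ of positive elements, and the sets that occur are the subsemigroups with $G=P\sqcup P^{-1}\sqcup\{id\}$. In particular, $g^k$ has the sign of $g$ if $k>0$, and the opposite sign if $k<0$.

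A subgroup $C$ is \emph{convex} if it contains every element lying between two of its elements. In that case $g^k\in C$ with $k\geq1$ implies $g\in C$. Moreover,
\begin{equation}\label{sign}
\text{if $g\notin C$, then all elements of $CgC$ have the sign of $g$.}
\end{equation}
Indeed, for $c\in C$ the element $g$ lies on the same side of $c^{-1}$ as of $id$, so $cg$ has the sign of $g$. Taking inverses gives the same for $gc$. The next lemma is standard; see for instance \cite[\S 3]{clay}.

\begin{lem}\label{extension}
Let $M\lhd H$ be convex subgroups of a left-ordered group $(G,\preceq)$. Then $\preceq$ induces a left-ordering on $H/M$, which is isolated if $\preceq$ is.
\end{lem}

\begin{proof}
By (\ref{sign}), signs descend to $H/M$. Given any left-ordering of $H/M$, use it to assign signs on $H\setminus M$, and keep the old signs elsewhere. By (\ref{sign}) for $M$ and $H$, the new positive elements form a semigroup, so they define a left-ordering of $G$. Hence, if the signs on a finite set $F$ determine $\preceq$, the signs on the image of $F\cap(H\setminus M)$ determine the induced ordering.
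\end{proof}

\section{The case of length two}\label{two}

Let $A$ be a non-trivial subgroup of $\Q$, and let $r$ be a rational number with $rA=A$. We write the elements of $A\rtimes_r\Z$ as $a^xt^k$, with $x\in A$ and $k\in\Z$, where $a^xa^y=a^{x+y}$ and $ta^xt^{-1}=a^{rx}$. We call $k$ the \emph{degree} of $a^xt^k$.

\begin{prop}\label{key}
If $r>0$, then $A\rtimes_r\Z$ has no isolated left-ordering.
\end{prop}

\begin{proof}
Replacing $t$ by $t^{-1}$ if necessary, assume $r\geq1$. For $k\geq1$ put $[k]=1+r+\dots+r^{k-1}\geq k$. For each irrational $\beta$, the group acts on $\R$ by the increasing maps
$$a^x(z)=z+x,\qquad t(z)=rz+\beta .$$
Since $t^k(0)=[k]\beta$ is irrational for $k\geq 1$, the stabilizer of $0$ is trivial. So we obtain a left-ordering by declaring $g\prec_\beta h$ when $g(0)<h(0)$. It induces the usual order on $A$, and
\begin{equation}\label{cut}
a^x\prec_\beta t^k\iff x<[k]\beta\qquad(x\in A,\ k\geq1).
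\end{equation}
These orderings are pairwise distinct, because for $\beta<\beta'$ the interval $([k]\beta,[k]\beta')$ meets $A$ once $k$ is large.

Now let $\preceq$ be any left-ordering. After changing $x$ to $-x$ if necessary, it too induces the usual order on $A$, so it agrees with every $\preceq_\beta$ in degree zero. Let $F$ be a finite set of elements of non-zero degree, and let $N\geq1$ be a common multiple of their degrees. If $f\in F$ has degree $k$, then
$$f^{N/k}=a^{-x_f}\,t^N\qquad\text{for some }x_f\in A.$$
Thus two left-orderings give $f$ the same sign as soon as they compare $a^{x_f}$ with $t^N$ in the same way. Put
$$p=\max\{x_f: a^{x_f}\prec t^N\},\qquad q=\min\{x_f: t^N\prec a^{x_f}\},$$
where $\max\emptyset=-\infty$ and $\min\emptyset=+\infty$. By transitivity, $p<q$. By (\ref{cut}), each of the infinitely many irrationals $\beta$ with $p<[N]\beta<q$ gives an ordering $\preceq_\beta$ with the same signs on $F$ as $\preceq$.
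\end{proof}

The orderings $\preceq_\beta$ are classical. For $r\neq1$ they are Smirnov's orderings \cite{smirnov}, and for $r=1$ they are the orderings of a rank-two Abelian group given by lines of irrational slope, as in \cite{sikora}.

\section{The general case}\label{general}

Let $G$ have a series as in Theorem \ref{series}. If $n\leq1$, then $G$ has at most two left-orderings, so we assume $n\geq2$. For $1\leq i\leq n-1$, conjugation by $g\in G$ acts on $G_i/G_{i-1}$ as multiplication by a rational number $\chi_i(g)$. This defines a homomorphism $\chi_i\colon G\to\Q^*$ which is trivial on $G_i$.

\subsection{Two technical lemmas}

\begin{lem}\label{multipliers}
Each $\chi_i$ is non-trivial on $G_{i+1}$. If $i\leq n-2$, it takes the value $-1$ there.
\end{lem}

\begin{proof}
If $\chi_i$ were trivial on $G_{i+1}$, then $G_{i+1}/G_{i-1}$ would have a central subgroup with locally cyclic quotient, and so would be Abelian.

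For $1\leq j\leq n-1$ there is a commutator in $G_j\setminus G_{j-1}$, since $G_{j+1}/G_j$ is Abelian and $G_{j+1}/G_{j-1}$ is not. As $G_j/G_{j-1}$ has rank one, a homomorphism from $G$ to a torsion-free Abelian group that kills $G_{j-1}$ must also kill $G_j$. Hence every such homomorphism kills $G_{n-1}$. Applying this to $|\chi_i|$ gives the second assertion.
\end{proof}

Given a left-ordering of $G$, call a coset of $G_i$ \emph{mixed} if it contains both positive and negative elements. Let $H_i$ be the union of the mixed cosets of $G_i$. The computation in part (b) below is the familiar one for the Klein bottle group, which also underlies Tararin's theorem.

\begin{lem}\label{mixed}
Let $1\leq i\leq n-1$.
\begin{enumerate}
\item[(a)] $H_i$ is a convex subgroup of $G$ containing $G_i$.
\item[(b)] If $G_{i-1}$ is convex in $G_i$, then $\chi_i>0$ on $H_i$.
\item[(c)] If, in addition, $\chi_i$ takes a negative value on $G_{i+1}$, then $G_i$ is convex in $G_{i+1}$.
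\end{enumerate}
\end{lem}

\begin{proof}
(a) The coset $G_i$ is mixed, and products and inverses of mixed cosets are mixed. So $H_i$ is a subgroup. Suppose $h\preceq g\preceq h'$ with $h,h'\in H_i$, and choose $u,v\in G_i$ with $uh\succ id\succ vh'$. Then $ug\succ id\succ vg$, so $g\in H_i$.

(b) Suppose $\chi_i(g)<0$. To show that $g\notin H_i$, we may assume $g\succ id$. Conjugation by $g$ reverses the induced ordering of $G_i/G_{i-1}$. So, for every positive $u\in G_i\setminus G_{i-1}$,
$$u^{-1}g=g\,(g^{-1}u^{-1}g)$$
is a product of two positive elements, and $g\succ u$. Every element of $G_i$ is bounded above by such a $u$. Hence $g$ exceeds all of $G_i$, which means that the whole coset $G_ig$ is positive.

(c) Take $g\in G_{i+1}$ with $\chi_i(g)<0$. If $H_i$ contained some $h\in G_{i+1}\setminus G_i$, then a positive power of $g$ would lie in $\langle h\rangle G_i\subseteq H_i$, because $G_{i+1}/G_i$ has rank one. Convexity would give $g\in H_i$, contradicting (b). So $G_i=H_i\cap G_{i+1}$, which is convex in $G_{i+1}$.
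\end{proof}

\subsection{Proof of the Main Theorem}

Let $\preceq$ be any left-ordering of $G$. The trivial group $G_0$ is convex in $G_1$. By Lemma \ref{multipliers}, we may apply Lemma \ref{mixed}(c) to $i=1,\dots,n-2$ in turn. It follows that
\begin{equation}\label{rigid}
G_0,\dots,G_{n-1}\text{ are all convex in }G_{n-1}.
\end{equation}

\medskip
\noindent\textbf{Case 1:} $\chi_{n-1}$ takes a negative value.

Then Lemma \ref{mixed}(c) also applies to $i=n-1$, so every $G_i$ is convex in $G$. Thus $\preceq$ is determined by the orderings it induces on the $n$ rank-one quotients, and $G$ has at most $2^n$ left-orderings.

\medskip
\noindent\textbf{Case 2:} $\chi_{n-1}>0$ on $G$.

Being non-trivial, $\chi_{n-1}$ embeds the rank-one group $G/G_{n-1}$ in the multiplicative group of positive rationals, which is free Abelian. Therefore $G/G_{n-1}\simeq\Z$.

Take the largest $i\in\{1,\dots,n-1\}$ such that $G_{i-1}$ is convex in $G$. Put $H=G$ if $i=n-1$, and $H=H_i$ otherwise. Then $H$ is a convex subgroup, and
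$$H\neq G_i,\qquad H\cap G_{n-1}=G_i,\qquad \chi_i>0\text{ on }H.$$
This is clear if $i=n-1$. If $i<n-1$, the first property holds because $G_i$ is not convex in $G$. The second holds because, by (\ref{rigid}) and (\ref{sign}), the only mixed coset of $G_i$ in $G_{n-1}$ is $G_i$ itself. The third is Lemma \ref{mixed}(b).

So $H/G_i$ is non-trivial and embeds in $G/G_{n-1}\simeq\Z$. Let $t\in H$ represent a generator of $H/G_i$. Then
$$H/G_{i-1}\simeq (G_i/G_{i-1})\rtimes_r\Z,\qquad r=\chi_i(t)>0 .$$
By Proposition \ref{key}, this group has no isolated left-ordering. By Lemma \ref{extension}, $\preceq$ is not isolated. \hfill$\square$

\subsection{An example}

Both choices of $H$ in Case 2 occur for the group
$$G=\langle a,b,c\mid bab^{-1}=a^{-1},\ cbc^{-1}=b^3,\ cac^{-1}=a\rangle$$
taken from \cite[\S 3.3]{rivas-main}. Here $n=3$, $G_1=\langle a\rangle$ and $G/G_1\simeq\Z[1/3]\rtimes_3\Z$. In the action of $G/G_1$ given by $b(z)=z+1$ and $c(z)=3z$, the stabilizer of $0$ is generated by $c$. Hence $G$ has a left-ordering in which both $G_1$ and $\langle a,c\rangle\simeq\Z^2$ are convex. For this ordering the proof selects $i=2$ and $H=G$, with $r=3$.

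Now replace the ordering on $\langle a,c\rangle$ by one of irrational slope. Then $G_1$ is no longer convex, and the proof selects $i=1$ and $H=\langle a,c\rangle$, with $r=1$. This is why Proposition \ref{key} must include Abelian groups, although no quotient $G_{i+1}/G_{i-1}$ is Abelian.

\end{document}
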